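# Quantifier elimination for adele rings, uniformly in the number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derakhshan and Macintyre proved quantifier elimination for the adeles of a fixed number field and asked whether it holds uniformly in the field. We prove an effective elimination for all number fields at once, relative only to the rings $\mathcal O/\mathfrak m$ and $\mathcal O/p$ of prime characteristic. We show that uniformity fails in the classical languages, and we determine the classes of number fields for which it holds in Pas-type languages. We also prove that the theory of all finite extensions of $\mathbb Q_p$ is computably equivalent to that of the rings $\mathbb F_{p^f}[t]/(t^e)$. Finally, the adele rings of number fields of arbitrary degree and bounded ramification have a decidable theory.

## 1. Introduction

A *$p$-adic field* is a finite extension $F$ of some $\mathbb Q_p$. We write $v,\mathcal O,\mathfrak m,k,\pi,e,f$ for its valuation, valuation ring, maximal ideal, residue field, a uniformizer, its ramification index and its residue degree. One ring formula defines $\mathcal O$ in all henselian fields with finite or pseudofinite residue field [CDLM].

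Let $\mathbb A_K^{\rm fin}$ be the ring of finite adeles of a number field $K$. Let $[[\psi(a)]]$ be the set of places $v$ with $K_v\models\psi(a_v)$. Suppose each $p$-adic field has been expanded to a language $L$.

**Definition.** A class $\mathcal K$ of number fields has *uniform elimination in $L$* if every ring formula $\Phi(x)$ is equivalent, in $\mathbb A_K^{\rm fin}$ for all $K\in\mathcal K$, to a single Boolean combination of conditions
$$|[[\psi(x)]]|\ge n,\qquad [[\psi(x)]]\text{ is finite},\tag{1}$$
where the $\psi$ are $L$-formulas without field quantifiers.

We use the Feferman–Vaught theorem in the following form ([FV], [DM, §§5–6]). If arbitrary ring formulas $\psi$ are allowed, such a Boolean combination can be computed from $\Phi$, independently of $K$. The same holds for $\mathbb A_K$, using all places.

### Previous results

The main theorem of Derakhshan and Macintyre [DM, Theorems 7.1–7.2] is elimination for a fixed $K$. They work with the languages of Macintyre–Bélair, Weispfenning, Basarab–Kuhlmann and Denef–Pas. In [DM, §9] they ask whether the elimination is independent of $K$. They also ask about decidability of the class of all $\mathbb A_K$ and of the class of all finite extensions of $\mathbb Q_p$.

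The best related results we know are these.

- Pas [Pa1, Pa2] eliminates field quantifiers for large $p$, and for fixed ramification.
- Basarab [Ba] and Cluckers–Halupczok [CH, Theorem 5.1.1] allow arbitrary ramification, so their results give uniform adelic eliminations. These are relative to an infinite tower of mixed-characteristic residue rings, linked to leading-term groups or to the value group.
- Kartas [Ka1] reduces decision problems for perfectoid fields to characteristic $p$. The preprint [RDR] interprets $\mathcal O/p^n$ uniformly in an expansion of $\mathcal O/p$ for roughly deeply ramified fields. There Frobenius is surjective on $\mathcal O/p$, which for a $p$-adic field happens only when $e=1$.
- Kartas [Ka2] proves that the asymptotic theory of finite extensions of $\mathbb Q_p$ is undecidable once a cross-section is added.
- Each individual $\mathbb A_K$ is decidable, by work of Weispfenning (see [DM2]).

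### New results

For a prime $\ell$ put $R_\ell=\mathcal O/\ell\mathcal O$. This ring is $k[t]/(t^e)$ if $\ell=p$, and zero otherwise. For $n\ge1$ define
$$\theta:R_\ell^{(n+1)\ell^n}\to\mathcal O/\ell^{n+1},\qquad (r_{ij})\mapsto\sum_{i=0}^{n}\ \sum_{j=0}^{\ell^n-1}\ell^i\,\tilde r_{ij}^{\,\ell^{n-i}}\pi^j ,$$
where $\tilde r_{ij}$ is any lift of $r_{ij}$.

For $m\ge0$ and $\xi$ in a quotient ring of $\mathcal O$, let $P_m(a,b;\xi)$ mean: $b\neq0$, and for some $y\in F^\times$ the element $ay^m/b$ lies in $\mathcal O$ and has class $\xi$.

The language $L^\flat$ has ring sorts $F$, $k$ and $R_\ell$. It has the constant $\pi$ and constants in $R_\ell$ specified in §3. Its relations are $P_m(a,b;\xi)$ for $\xi\in k$, and $P_m(a,b;\theta(r))$. It has no angular components and no cross-section.

**Theorem A.** *The class of all number fields has uniform elimination in $L^\flat$, and the elimination is effective. The formulas $\psi$ in (1) can be taken to be Boolean combinations of formulas*
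$$\exists r_1\dots r_s\ \Big(\chi(r_1,\dots,r_s)\wedge\bigwedge_{i}P_{m_i}\big(g_i(x),h_i(x);\theta(r_i)\big)\Big).$$
*Here $g_i,h_i\in\mathbb Z[\pi,x]$. The formula $\chi$ is a ring formula with constants in one sort $R_\ell$, or a ring formula in $k$, in which case $\theta$ is omitted.*

For sentences the constants can be removed. This gives an exact transfer to characteristic $p$, valid for all $e$ and $f$.

**Theorem B.** *From a prime $p$ and a ring sentence $\sigma$ one can compute a ring sentence $\sigma^\flat$ such that, for all $e,f\geq1$,*
$$\mathbb F_{p^f}[t]/(t^e)\models\sigma^\flat\iff\text{some }F/\mathbb Q_p\text{ with invariants }(e,f)\text{ satisfies }\sigma .$$
*Hence the theory of all finite extensions of $\mathbb Q_p$ is many-one equivalent to the theory of all rings $\mathbb F_{p^f}[t]/(t^e)$. The same holds with $f$ fixed. If the field $\mathbb F_q((t))$ is decidable, then so is the theory of all $p$-adic fields with residue field $\mathbb F_q$.*

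We next consider the classical languages. For $j,d\ge1$, let $L_{j,d}$ be the Pas language with the value group and the angular components $\mathrm{ac}_i(x)=x\pi^{-v(x)}\bmod\mathfrak m^i$ for $i\le j$. We enlarge it by constants, and by a predicate for every existential ring formula with at most $d$ quantifiers. Put $L_{\infty,1}=\bigcup_jL_{j,1}$. Thus $L_{1,1}$ contains the Denef–Pas language and Macintyre's power predicates.

Write $\mathrm{rv}_j$ for the map $F\to F/(1+\mathfrak m^j)$.

**Theorem C.** *Let $\mathcal K$ be a class of number fields, and let $j,d\ge1$ be integers.*

1. *$\mathcal K$ has uniform elimination in $L_{j,1}$ if and only if, for each $p$, the local degrees $[K_v:\mathbb Q_p]$ with $K\in\mathcal K$ and $v\mid p$ are bounded.*
2. *$\mathcal K$ has uniform elimination in $L_{\infty,1}$ if and only if, for each $p$, the corresponding ramification indices are bounded.*
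3. *Suppose that, for some $p$ and $e$, the completions above $p$ with ramification index $e$ have unbounded degree. Then $\mathcal K$ does not have uniform elimination in $L_{j,d}$.*

*The positive statements hold for a suitable choice of constants. The negative statements hold for every choice, even if arbitrary relations on $\mathrm{rv}_j$-classes are added to each $L_{j,d}$.*

The positive halves are essentially known, and the negative halves are the new part. They give a negative answer to the uniformity question in each of the languages of [DM, §7], with the residue sorts taken modulo powers of $\mathfrak m$ as defined there.

**Theorem D.** *Let $b$ be a computable function from the primes to $\{2,3,\dots\}$. Let $\mathcal K_b$ be the class of number fields, of any degree, with $e(K_v)\le b(p)$ for all $p$ and all $v\mid p$. Then the common ring theory of the $\mathbb A_K$ with $K\in\mathcal K_b$ is decidable.*

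We do not settle decidability without a bound on ramification. By Theorem B, the local form of that question is equivalent to a question in characteristic $p$.

## 2. Reduction to residue rings

This section gives a variant of Basarab's theorem in the form we need. The predicates $P_m$ are modelled on the generalized residue maps of [ACGZ].

Let $T$ be the theory of henselian valued fields of characteristic $0$ whose value group is a $\mathbb Z$-group. Put $\mathcal O_N=\mathcal O/N\mathfrak m$ for $N\ge1$. Let $\pi$ name an element of least positive value. A *basic formula* is one of the form
$$\exists\xi_1,\dots,\xi_s\in\mathcal O_N\ \Big(\chi(\xi)\wedge\bigwedge_iP_{m_i}(g_i(x),h_i(x);\xi_i)\Big),$$
where $\chi$ is a ring formula evaluated in $\mathcal O_N$ and $g_i,h_i\in\mathbb Z[\pi,x]$.

**Lemma 2.1.**

(a) *Modulo $T$, with $\pi$ named, every ring formula is effectively equivalent to a Boolean combination of basic formulas.*

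(b) *Modulo $T+\{v(p)>0\}$, every ring sentence is effectively equivalent to one of the form "$\mathcal O/p^{n+1}\models\rho$", with $n\ge1$ and $\rho$ a ring sentence.*

*Proof.* Effectivity follows from existence, by searching through proofs.

Let $M\models T$ be $\aleph_1$-saturated, and let $w$ be the coarsening of $v$ with ring $\mathcal O\otimes\mathbb Q$. It is henselian, with maximal ideal $\bigcap_NN\mathfrak m$. By saturation its residue field is
$$\kappa=\operatorname{Frac}\varprojlim\mathcal O_N,$$
which has characteristic $0$. If $\operatorname{char}k=0$, then $w=v$. Otherwise $wM$ is nontrivial and divisible.

(b) By compactness, it suffices to show that two models are elementarily equivalent as fields when their rings $\mathcal O/p^n$ are elementarily equivalent for every $n$.

In that case the two inverse systems are elementarily equivalent, since any finite part is interpretable in its largest ring. Apply the Keisler–Shelah theorem and take one further ultrapower. We may then assume that the systems are isomorphic and the models are $\aleph_1$-saturated. Thus $\kappa\cong\kappa'$, and the Ax–Kochen–Ershov theorem for $w$ applies.

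(a) Suppose $(M,a)$ and $(M',a')$ are $\aleph_1$-saturated and satisfy the same basic formulas. By compactness, it suffices to show that $a$ and $a'$ have the same ring type.

Basic formulas express vanishing, comparison of values, and divisibility of values by integers. So there is an isomorphism of valued fields
$$A=\mathbb Q(\pi,a)\to A'=\mathbb Q(\pi',a'),\qquad b\mapsto b'.$$
The induced map on $w$-values is partial elementary. This follows from quantifier elimination for $\mathbb Z$-groups or for divisible ordered groups.

For $b\in A^\times$ and $m\ge1$, choose $c_{b,m}\in bM^{\times m}$ with $0\le v(c_{b,m})<m\,v(\pi)$. This element is a $w$-unit whenever $w(b)\in m\cdot wM$. For $b\in A^\times\cap\mathcal O$ put $c_{b,0}=b$.

There are elements $c'_{b,m}\in b'M'^{\times m}\cap\mathcal O'$ such that $(\mathcal O_N,c)\equiv(\mathcal O'_N,c')$ for all $N$. Indeed, finitely many of these requirements can be written in a single $\mathcal O_N$, because $\pi$ is among the $c$'s. Their solvability is then a basic formula, and saturation applies.

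Passing to ultrapowers as in (b), we get $(\kappa,\bar c)\equiv(\kappa',\bar c')$, where bars denote $w$-residues. Now replace $(M,w)$ and $(M',w')$ by $\aleph_1$-saturated elementary extensions.

We use the following fact about abelian groups. Let $H\le G$, let $C$ be $\aleph_1$-saturated, and let $\beta:H\to C$ send $H\cap G^m$ into $C^m$ for all $m$. Then $\beta$ extends to $G$. Indeed, $C$ is pure in the pushout of $C\leftarrow H\to G$, and $C$ is pure-injective.

In particular, $(M,w)$ has an angular component $\mathrm{ac}:M^\times\to\kappa^\times$. By saturation choose elements $\alpha(b')\in\kappa'$ with
$$(\kappa,\bar c,(\mathrm{ac}\,b)_b)\equiv(\kappa',\bar c',(\alpha(b'))_b).$$
Then $\alpha$ is a homomorphism on $A'^\times$. It agrees with the residue map on $w'$-units, since $b$ or $b^{-1}$ is among the $c_{\cdot,0}$. So $\alpha$ and the residue map together define a homomorphism $\beta$ on $\mathcal O_{w'}^\times A'^\times$.

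Suppose that $ub'$ is an $m$-th power in $M'$, where $u$ is a $w'$-unit. Then $uc'_{b,m}$ is the $m$-th power of a $w'$-unit. Also $\alpha(b')/\bar c'_{b,m}$ is an $m$-th power, because $\mathrm{ac}(b)/\bar c_{b,m}$ is. Hence $\beta(ub')$ is an $m$-th power.

So $\beta$ extends to an angular component on $M'$. The isomorphism $A\to A'$ is now elementary on values and on angular components. Pas's elimination theorem in residue characteristic $0$ [Pa1] shows that it is partial elementary. ∎

## 3. Recovering $\mathcal O/p^{n+1}$ from $\mathcal O/p$

We use the truncated form of Fontaine's map, as in the tilting approach of [Ka1, RDR]. When $e>1$ this map is not surjective. We make it surjective by adjoining a root of $[t]$, and then bound the number of generators of its kernel independently of $e$ and $f$.

Fix $p$ and $n\ge1$. Let $R=k[t]/(t^e)$ with $k=\mathbb F_{p^f}$. Here $t$ may be any generator of the maximal ideal of $R$. Put
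$$S=W_{n+1}(R)[X]/(X^{p^n}-[t]).$$
As a set, $S=R^{(n+1)p^n}$. Its ring operations are polynomials in the coordinates and $t$, and these polynomials depend only on $p$ and $n$.

Let $\varepsilon:S\to R$ be the homomorphism sending a Witt vector $(r_0,\dots,r_n)$ to $r_0^{p^n}$, and $X$ to $t$. It is surjective because $k$ is perfect.

**Lemma 3.1.** *Every ideal of $S$ is generated by $\gamma=1+p+\dots+p^n$ elements.*

*Proof.* The ring $S$ is a $W(k)[X]$-algebra. Filter it by the ideals
$$S_i=\bigoplus_{j<p^n}V^iW_{n+1-i}(R)\,X^j,\qquad 0\le i\le n+1 .$$
For $i\le n$ we have $S_i/S_{i+1}=\bigoplus_{j<p^n}RX^j$. A Witt vector $(r_0,\dots,r_n)$ acts on this quotient as multiplication by $r_0^{p^i}$. So $p$ acts as zero, $[\lambda]$ acts as $\lambda^{p^i}$ for $\lambda\in k$, and $X^{p^n}$ acts as $t^{p^i}$.

Hence $S_i/S_{i+1}$ is a $k[X]$-module generated by the $p^i$ elements $V^i[t^h]$ with $0\le h<p^i$. Since $k[X]$ is a principal ideal domain, every submodule is also generated by $p^i$ elements.

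Given an ideal $I$, apply this to each $(I\cap S_i)/(I\cap S_{i+1})$ and lift the generators. ∎

Call an ideal $I\subset S$, with quotient $Q=S/I$, *admissible* if
$$I+pS=\ker\varepsilon,\qquad p\in XQ,\qquad\operatorname{Ann}_Q(p^n)=pQ .$$

**Lemma 3.2.** *Suppose $R=\mathcal O_F/p$ and $t$ is the class of $\pi$. Then $\theta:S\to\mathcal O_F/p^{n+1}$ is a surjective ring homomorphism with admissible kernel. Conversely, every quotient of $S$ by an admissible ideal is isomorphic to $\mathcal O_F/p^{n+1}$ for some $F$ with invariants $(e,f)$.*

*Proof.* The ghost map $(x_i)\mapsto\sum p^ix_i^{p^{n-i}}$ is a ring homomorphism $W_{n+1}(\mathcal O)\to\mathcal O$. Modulo $p^{n+1}$ it depends only on the $x_i$ modulo $p$. The induced map on $W_{n+1}(R)$ sends $[t]$ to $\pi^{p^n}$, so it extends to $S$ by $X\mapsto\pi$.

This extension is $\theta$. Its reduction modulo $p$ is $\varepsilon$, and $p$ is nilpotent, so $\theta$ is surjective. Admissibility of its kernel is immediate.

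Conversely, let $I$ be admissible. Then $Q/pQ=R$, so $Q$ is a finite local ring with maximal ideal $(p,X)=(X)$. Thus each nonzero element of $Q$ is a unit times a power of $X$. The third condition gives $p\ne0$ in $Q$. Since $Q/pQ$ has length $e$, we get $X^e=pu$ for a unit $u$.

By Nakayama's lemma, $1,X,\dots,X^{e-1}$ generate $Q$ over $W(k)$. Write $u=\sum_{i<e}u_iX^i$ with $u_i\in W(k)$. Then $u_0$ is a unit, so $Y^e-p\sum u_iY^i$ is an Eisenstein polynomial. It defines a field $F$ with invariants $(e,f)$, together with a surjection $\mathcal O_F/p^{n+1}\to Q$.

The third condition says that the composite of the surjections
$$Q/pQ\to pQ/p^2Q\to\dots\to p^nQ$$
is injective. So $Q$ has length $(n+1)e$, and $\mathcal O_F/p^{n+1}\to Q$ is an isomorphism. ∎

The constants of $L^\flat$ in $R_p$ are $t$ and, for each $n$, the coordinates of $\gamma$ generators of $\ker\theta$. With these constants, $\mathcal O/p^{n+1}$ is interpreted in $R_p$ by formulas that depend only on $p$ and $n$.

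**Proof of Theorem A.** By Feferman–Vaught and Lemma 2.1(a), it suffices to rewrite a basic formula over $\mathcal O_N$.

If $p\nmid N$, then $\mathcal O_N=k$. If $p^n$ exactly divides $N$ with $n\ge1$, then $\theta$ identifies $\mathcal O_N$ with $S/(\ker\theta,NX)$. So $\chi$ translates into a ring formula with constants in $R_p$, and the quantifiers $\exists\xi_i$ become quantifiers over tuples from $R_p$.

These finitely many cases are distinguished by the sentences $0\neq1$ in the sorts $R_\ell$ for $\ell\mid N$. ∎

**Proof of Theorem B.** Compute $n$ and $\rho$ from $\sigma$ by Lemma 2.1(b). Let $\sigma^\flat$ say:

> There are a generator $t$ of the maximal ideal, and $\gamma$ elements of $S$ generating an admissible ideal $I$, such that $S/I\models\rho$.

This is a first-order sentence about $R$. Lemmas 3.1 and 3.2 give the stated equivalence.

Thus $\sigma$ holds in all fields with invariants $(e,f)$ exactly when $R\models\neg(\neg\sigma)^\flat$. Conversely, $\mathcal O/p$ is uniformly interpretable in $F$, and every pair $(e,f)$ occurs. This proves the many-one equivalences.

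Finally, the rings $\mathbb F_q[t]/(t^e)$ are the quotients $\mathbb F_q[[t]]/(a)$ by nonzero nonunits $a$. So "$\chi$ holds in all of them" is expressed by a sentence about $\mathbb F_q((t))$ that is computable from $\chi$. ∎

## 4. Obstructions to uniform elimination

Call a set $Z\subset F^n$ *$(j,d,D)$-simple* if membership of $x$ in $Z$ depends only on the following data:

- the classes $\mathrm{rv}_j(g(x))$, for at most $D$ polynomials $g$;
- the truth values of at most $D$ formulas $\exists y_1\dots y_d\,\psi(x,y)$, where each $\psi$ is a Boolean combination of at most $D$ polynomial equations.

All the polynomials have degree at most $D$ and arbitrary coefficients in $F$.

For a set in a definable family, being $(j,d,D)$-simple is a first-order condition. An $L_{j,d}$-formula without field quantifiers defines $(j,d,D)$-simple sets, with $D$ independent of $F$. This remains true when relations on $\mathrm{rv}_j$-classes are added.

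### Large ramification

**Proposition 4.1.** *Fix $p,j,D$. If $e(F)$ is large enough, then for every uniformizer $\pi$ the set*
$$Z_\pi=\{(u_1^p+\pi s^p,\ u_2^p+\pi s^{-p}):u_1,u_2\in\mathcal O,\ s\in\mathcal O^\times\}$$
*is not $(j,1,D)$-simple.*

*Proof.* Suppose otherwise. Let $B$ be an ultraproduct of counterexamples with $e\to\infty$, and let $M\succ B$ be $|B|^+$-saturated. Then $Z_\pi(M)$ is simple, with all coefficients in $B$. We construct $a\in Z_\pi$ and $b\notin Z_\pi$ with the same data.

*Step 1: the two points.* Let $w$ be the coarsening of $v$ whose maximal ideal is $\mathfrak m_w=\sqrt{p\mathcal O}$. Then $\mathfrak m_w\subset\mathfrak m^j$, the element $\pi$ is a $w$-unit, and $wB$ is divisible. The residue fields $\kappa_B\subset\kappa_M$ have characteristic $p$. Bars denote $w$-residues.

The image of $\mathcal O_B^\times$ in $\kappa_B$ is infinite. By saturation there are $u_1,u_2,s\in\mathcal O_M^\times$ whose $w$-residues are algebraically independent over $\kappa_B$. Choose $\eta\in B$ with $v(\eta)=\lfloor e/(2p)\rfloor$ in each factor, so that $\eta\in\mathfrak m_w$. Put
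$$a=(u_1^p+\pi s^p,\ u_2^p+\pi s^{-p}),\qquad b=(a_1+\pi\eta^p,\ a_2).$$
Then $a\in Z_\pi$ and $\bar a=\bar b$.

In each factor of $B$, consider $d/dt:\mathcal O/p=k[t]/(t^e)\to k[t]/(t^{e-1})$. At a point of $Z_\pi$, the derivatives of the two coordinates have product $1$. At a point of the form $b$ the product is $1+(\eta/s)^p$. This differs from $1$, because $p\,v(\eta)<e-1$. By transfer, $b\notin Z_\pi$.

*Step 2: every $y\in\kappa_M$ algebraic over $\kappa_B(\bar a)$ is separable over it.* The element $\bar\pi$ has least positive value for the valuation induced on $\kappa_M$, so it is not a $p$-th power. Hence $\kappa_M$ has a derivation $\partial$ with $\partial\bar\pi=1$.

Modulo $p$, every element of $\mathcal O_B$ has the form $\sum_{i<p}x_i^p\pi^i$. Thus $\kappa_B=\kappa_B^p(\bar\pi)$. So $\partial$ preserves $\kappa_B$, and its kernel there is $\kappa_B^p$.

Put $z=\bar s^{\,p}$. The elements $\bar a_1,\bar a_2,z$ are algebraically independent over $\kappa_B$, and
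$$\partial\bar a_1=z,\qquad\partial\bar a_2=z^{-1}.$$

Let the irreducible polynomial $G\in\kappa_B[X_1,X_2,Y]$ generate the ideal of $(\bar a,y)$, normalized so that one coefficient is $1$. Suppose $G_Y=0$. Applying $\partial$ to $G(\bar a,y)=0$ gives
$$G^\partial(\bar a,y)+G_{X_1}(\bar a,y)\,z+G_{X_2}(\bar a,y)\,z^{-1}=0,$$
where $G^\partial$ is obtained by differentiating the coefficients.

Since $z$ is transcendental over $\kappa_B(\bar a,y)$, all three coefficients vanish. So $G$ divides $G_{X_1}$, $G_{X_2}$ and $G^\partial$. By degrees and the normalization, these three polynomials are zero. Then $G$ is a $p$-th power, a contradiction.

*Step 3: the data agree.* On $B(a)$ and on $B(b)$, the valuation $w$ is the Gauss valuation. So for nonzero $g\in B[X_1,X_2]$ we have $g(a)/g(b)\in1+\mathfrak m_w$. Thus the $\mathrm{rv}_j$-data agree.

Let $H\subset M$ be the $w$-henselization of $B(a)$. The map $a\mapsto b$ extends to a $w$-valued $B$-embedding $\iota:H\to M$ that induces the identity on the residue field.

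By Łoś's theorem $(B,v)$ is henselian and defectless, hence so is its coarsening $(B,w)$. The stability theorem [Ku, Theorem 1.1] implies that a rational function field with the Gauss valuation over a defectless field is defectless. So $H$ is defectless.

Let $y\in M$ be algebraic over $B(a)$. Since $wH=wB$ is divisible, $[H(y):H]$ equals the residue degree. The residue extension is separable by Step 2. So $H(y)/H$ is unramified, and Hensel's lemma extends $\iota$ to an embedding $H(y)\to M$.

Now suppose $M\models\exists y\,\psi(a,y)$, with $\psi$ a quantifier-free ring formula over $B$. We may take the witness algebraic over $B(a)$: if a transcendental element is a witness, then so are almost all integers. Applying the extension of $\iota$ gives $M\models\exists y\,\psi(b,y)$.

The argument is symmetric in $a$ and $b$, since $\bar a=\bar b$. So all the data agree, a contradiction. ∎

### Large residue degree

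In a complete discretely valued field of mixed characteristic with perfect residue field, each $x\in\mathcal O$ has a unique expansion $\sum_i[x_i]\pi^i$ in Teichmüller representatives. We call the $x_i$ its *digits*.

**Proposition 4.2.** *Fix $p,e,j,d$, and put*
$$J=(e+1)d,\qquad h=\max(j,J+1),\qquad N=h+J.$$
*Let*
$$Y_\pi=\Big\{\sum_{i<N}y_i^{p^N}\pi^i+\pi^{N+1}z:\ y_i,z\in\mathcal O\Big\}=\{x\in\mathcal O:x_N=0\}.$$
*For each $D$, if $F$ has ramification index $e$ and large enough residue degree, then $Y_\pi$ is not $(j,d,D)$-simple for any uniformizer $\pi$.*

*Proof.* Suppose otherwise. Let $M$ be an ultraproduct of counterexamples with $f\to\infty$, and put $F=\operatorname{Frac}\varprojlim\mathcal O_M/p^n$. This is a complete discretely valued field with ramification index $e$. Its residue field $k$ is uncountable and pseudofinite.

By Lemma 2.1(b) and [CDLM], $F\equiv M$ as valued fields. So some $Y_\pi\subset F$ is $(j,d,D)$-simple.

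Choose a countable perfect subfield $k_0\subset k$ such that the Eisenstein polynomial of $\pi$ is defined over $W(k_0)$. Enlarge $k_0$ so that all coefficients in the simple description lie in $B=W(k_0)[\pi][1/p]$. For any perfect field $l$ with $k_0\subset l\subset k$, the ring $W(l)[\pi]$ consists of the elements with digits in $l$.

**Claim.** *Let $a\in\mathcal O$ have digits $a_0,\dots,a_{d+1}$ algebraically independent over $k_0$. Let $b\equiv a\pmod{\pi^N}$ and $y\in F^d$. Then there is a $B$-embedding $B(a,y)\to F$ that sends $a$ to $b$ and preserves $\mathrm{rv}_j$.*

Let $C\subset\mathcal O$ be the closure of the valuation ring of $B(a,y)$. It is a complete discrete valuation ring with uniformizer $\pi$. Its residue field $k_C$ has transcendence degree at most $d+1$ over $k_0$. So $k_C$ has a finite $p$-basis, which we lift to $u_1,\dots,u_r\in C$.

We use the following form of Cohen's structure theory [Bo].

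> (∗) Let $\Lambda$ be a complete noetherian local $\mathcal O_B$-algebra with $\pi\in\mathfrak m_\Lambda$. Given a $k_0$-embedding $k_C\to\Lambda/\mathfrak m_\Lambda$ and lifts of the images of the $\bar u_i$, there is a unique local $\mathcal O_B$-homomorphism $C\to\Lambda$ that induces this embedding and sends the $u_i$ to these lifts.

This is the usual statement for the Cohen subring $C_0\subset C$ containing the $u_i$, combined with $C=C_0\otimes_{W(k_0)}\mathcal O_B$.

By (∗) there is a homomorphism $\tau:C\to C[[Z_1,\dots,Z_r]]$ with $\tau(u_i)=u_i+Z_i$. By uniqueness, the constant term of $\tau(c)$ is $c$. Let $\delta_i(c)$ be the coefficient of $Z_i$ in $\tau(c)$. Then
$$\partial\tau(c)/\partial Z_i=\tau(\delta_ic).\tag{2}$$
Indeed, both sides are $\mathcal O_B$-derivations along $\tau$ that agree on $u_1,\dots,u_r$. So uniqueness in (∗) applies, with target the dual numbers over $C[[Z]]$.

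For $z\in(\pi\mathcal O)^r$, the map $\sigma_z(c)=\tau(c)(z)$ is an $\mathcal O_B$-embedding $C\to\mathcal O$.

We show that $v(\delta_ia)\le J$ for some $i$. Suppose not, and write $\tau(a)=\sum c_\alpha Z^\alpha$. By (2), $v(\alpha_ic_\alpha)\ge J+1$ for all $i$ and $\alpha$. If $1\le|\alpha|\le d+1$, any nonzero $\alpha_i$ has $v(\alpha_i)\le ed$, so $v(c_\alpha)\ge d+1$. Hence
$$\sigma_z(a)\equiv a\pmod{\pi^{d+2}}\quad\text{for all }z\in(\pi\mathcal O)^r.$$

Take $z_i=[\bar u_i]-u_i$, and let $l$ be the perfect closure of $k_C$ in $k$. By existence and uniqueness in (∗), $\sigma_z$ takes values in $W(l)[\pi]$. So $a_0,\dots,a_{d+1}\in l$. This contradicts $\operatorname{trdeg}(l/k_0)\le d+1$.

Fix $i$ with $v(\delta_ia)\le J<h$. Let $z_i$ range over $\pi^h\mathcal O$, and set the other coordinates of $z$ to zero. By Hensel's lemma, $\sigma_z(a)$ then ranges over $a+\delta_i(a)\pi^h\mathcal O$, which contains $b$. Each such $\sigma_z$ fixes $\pi$ and is the identity modulo $\pi^h$. So it preserves $\mathrm{rv}_j$ on $\operatorname{Frac}C$. This proves the claim.

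Now choose $a$ as in the claim, with all its other digits zero, and put $b=a+\pi^N$. Since $N\ge d+2$, the claim also applies with $a$ and $b$ exchanged. So $a$ and $b$ have the same data. But $a\in Y_\pi$ and $b\notin Y_\pi$, a contradiction. ∎

### Proof of Theorem C

*Negative statements.* Let $\varphi(x,z)$ say that $z$ is a uniformizer and $x\in Z_z$, or that $z$ is a uniformizer and $x\in Y_z$. The condition $[[\varphi(x,z)]]\neq\emptyset$ is expressed by a ring formula $\Phi$ on $\mathbb A_K^{\rm fin}$, by quantifying over minimal idempotents.

Suppose $\Phi$ has a uniform elimination with local formulas $\psi_i$. Fix $K\in\mathcal K$ and $v\mid p$, and consider tuples of adeles that vanish away from $v$. For these, $\Phi$ holds exactly when $\varphi$ holds at $v$. Away from $v$, the sets $[[\psi_i]]$ do not vary.

So the truth of $\varphi$ in $K_v$ depends only on the truth values of the $\psi_i$ in $K_v$. Thus $Z_\pi$, respectively $Y_\pi$, is simple, with parameters $j,d,D$ independent of $K$ and $v$.

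Proposition 4.1 now gives necessity in (2), and Proposition 4.2 gives (3). If the local degrees above $p$ are unbounded, then either $e$ is unbounded or some $e$ occurs with unbounded $f$. This gives necessity in (1).

*Positive statements.* By Feferman–Vaught it suffices to treat a local ring formula. Apply Lemma 2.1(a), and let $N$ be a common multiple of the moduli that occur.

If ramification is bounded at each $p\mid N$, there is one $j$ with $\mathfrak m^j\subset N\mathfrak m$ in all the completions. When $p\nmid N$, the value $j=1$ works.

An element $c$ of valuation $i$, with $0\le i<j$, has class $\pi^i\mathrm{ac}_j(c)$ modulo $\mathfrak m^j$. The class of $\pi$ is $\mathrm{ac}_j(1+\pi)-1$. So the quantifier $\exists y$ in $P_m$ can be replaced by quantifiers over $v(y)$ and $\mathrm{ac}_j(y)$. This proves sufficiency in (2), and handles the primes $p\nmid N$ in (1).

In (1), only finitely many isomorphism types of fields with $p\mid N$ remain. Each eliminates quantifiers using the valuation, the power predicates, and constants for a $\mathbb Z_p$-basis of $\mathcal O$ [PR, Theorem 5.6]. Choose these constants once for each isomorphism type.

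By Krasner's lemma, each of these fields is generated by a root of an integer polynomial that is irreducible over $\mathbb Q_p$. The existence of roots of these polynomials, together with the conditions $v(p)>0$, distinguishes the fields without field quantifiers in $L_{1,1}$. So the finitely many eliminations combine into one. ∎

## 5. Decidability in unbounded degree

Local decidability is not enough for Theorem D, because the local degrees above different primes must add up to the same global degree. We first control the possible local degrees.

**Lemma 5.1.** *Given $p$, $e$ and a ring sentence $\sigma$, consider the extensions of $\mathbb Q_p$ with ramification index $e$ that satisfy $\sigma$. The set of their degrees is ultimately periodic, and a finite description of it can be computed.*

*Proof.* For fixed $e$, the ring $k[t]/(t^e)$ is uniformly interpretable in $k$. By Theorem B, the set in question is $\{ef:\mathbb F_{p^f}\models\chi\}$ for a computable sentence $\chi$.

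By [Ax], for $f$ beyond a computable bound, $\chi$ is equivalent in $\mathbb F_{p^f}$ to a computable Boolean combination of sentences "$g$ has a root", with $g\in\mathbb F_p[Y]$. The truth of each such sentence is periodic in $f$. The remaining values of $f$ are checked directly. ∎

Next we realize local data globally while keeping ramification small everywhere else.

**Lemma 5.2.** *Let $E\subset L$ be number fields, and let $\Sigma$ be a finite set of places of $E$ containing the archimedean ones. For $w\in\Sigma$ let $B_w$ be an étale $E_w$-algebra of degree $n$. Then there is an extension $K/E$ of degree $n$ such that:*

- *$K$ is linearly disjoint from $L$ over $E$;*
- *$K\otimes_EE_w\cong B_w$ for all $w\in\Sigma$;*
- *all ramification indices of $K/E$ outside $\Sigma$ are at most $2$.*

*Proof.* We may assume $n\ge2$. Add to $\Sigma$ the missing places above primes $\le n$, with split algebras. Then add one new place that splits completely in $L$, with $B_w$ the unramified field extension of degree $n$.

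Write $B_w=E_w[Y]/(G_w)$ with $G_w$ monic, and integral when $w$ is finite. By Krasner's lemma and its archimedean analogue, monic polynomials close to $G_w$ define the same algebra.

Choose a rational prime $\ell$ lying below no place of $\Sigma$. Then $\ell>n$. By strong approximation, choose
$$g=Y^n+a_1Y^{n-1}+\dots+a_{n-1}Y\in\mathcal O_E[1/\ell][Y]$$
close to $G_w-G_w(0)$ for all $w\in\Sigma$. We may also arrange that $g'$ is separable, since this is a nonempty Zariski open condition.

Let $\Sigma'$ be the finite set of places outside $\Sigma$, not above $\ell$, at which $g'$ has inseparable reduction. At $w\in\Sigma'$ the residue field has more than $n$ elements, while the reduction of $g$ has at most $n-1$ critical values. So some residue class of $a_n$ makes $g+a_n$ separable modulo $w$.

We take $a_n=u/\ell^{nm}$ with $u\in\mathcal O_E$ and $u\equiv1\pmod\ell$. We require $a_n$ to lie in the chosen classes at $\Sigma'$ and to be close to $G_w(0)$ at the finite $w\in\Sigma$. For each $m$, these conditions put $u$ in a coset of a nonzero ideal that does not depend on $m$. So for large $m$ we can also make $a_n$ close to $G_w(0)$ at every archimedean $w$.

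Put $G=g+a_n$ and $K=E[Y]/(G)$. The auxiliary split place shows that $G$ is irreducible over $L$. This gives the first two properties.

For large $m$ we have $\ell^{nm}G(Y/\ell^m)\equiv Y^n+1\pmod\ell$, so $K/E$ is unramified above $\ell$. It is also unramified at $\Sigma'$ and at the places added to $\Sigma$.

At any other place $w\notin\Sigma$, the reduction of $G'=g'$ is separable, so the reduction of $G$ has no triple root. By Hensel's lemma, $G$ splits into factors of degree at most $2$ over the maximal unramified extension of $E_w$. ∎

**Proof of Theorem D.** We decide whether a given sentence $\Phi$ holds in some $\mathbb A_K$ with $K\in\mathcal K_b$.

*Types of places.* By Feferman–Vaught, compute an integer $J$ and mutually exclusive, exhaustive sentences $\sigma_1,\dots,\sigma_m$ with the following property. Say that $v$ has *type $i$* if $K_v\models\sigma_i$. Then the truth of $\Phi$ is a computable function of which types occur infinitely often, and of the numbers of places of the other types, truncated at $J$.

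*Large primes.* By Ax–Kochen–Ershov and [Ax], we can compute a finite set $\Pi$ of primes and finitely many monic integer polynomials with the following property. For $p\notin\Pi$, the type of a $p$-adic field is determined, in a computable way, by which of these polynomials have a root in it. Let $L$ be their splitting field over $\mathbb Q$, and add to $\Pi$ the primes ramified in $L$.

Let $K$ be a number field and put $E=K\cap L$. The type of a finite place not above $\Pi$ is determined by its Frobenius class in $\operatorname{Gal}(KL/K)=\operatorname{Gal}(L/E)$. By Chebotarev's theorem, the set of types occurring at these places is computable from $E$, and each of them occurs infinitely often.

So the truth of $\Phi$ depends only on $E$ and on the truncated type counts above $\Pi\cup\{\infty\}$.

*The remaining places.* Fix one of the finitely many subfields $E\subset L$, and let $\Sigma$ be its set of places above $\Pi\cup\{\infty\}$. For $w\in\Sigma$, let $D_{w,i}$ be the set of degrees $[F:E_w]$ of finite extensions $F$ of type $i$. If $w\mid p$, we also require $e(F)\le b(p)$.

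Each $D_{w,i}$ is effectively ultimately periodic. For archimedean $w$ this follows from decidability of $\mathbb R$ and $\mathbb C$. For finite $w$ it follows from Lemma 5.1. Indeed, by Krasner's lemma, containing a copy of $E_w$ is equivalent to containing a root of a computable integer polynomial.

For $\nu\in\{0,\dots,J\}^m$, let $D_w(\nu)$ be the set of degrees of products of such fields $F$ whose truncated type count is $\nu$. It is obtained from the $D_{w,i}$ by taking finitely many sumsets and generated submonoids of $\mathbb N$. So it too is effectively ultimately periodic.

*The decision.* A family $(\nu_w)_{w\in\Sigma}$ is realized by some $K\in\mathcal K_b$ with $K\cap L=E$ if and only if
$$\bigcap_{w\in\Sigma}D_w(\nu_w)\ \text{ contains a positive integer.}$$
For necessity, take the integer $[K:E]$. For sufficiency, apply Lemma 5.2. The resulting field lies in $\mathcal K_b$, because $E/\mathbb Q$ is unramified outside $\Pi$ and $b(p)\ge2$ for all $p$.

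The displayed condition is decidable, and there are only finitely many choices of $E$ and $(\nu_w)$. ∎

## References

- [ACGZ] M. Aschenbrenner, A. Chernikov, A. Gehret, M. Ziegler, *Distality in valued fields and related structures*, Trans. Amer. Math. Soc. 375 (2022).
- [Ax] J. Ax, *The elementary theory of finite fields*, Ann. of Math. 88 (1968).
- [Ba] Ş. Basarab, *Relative elimination of quantifiers for Henselian valued fields*, Ann. Pure Appl. Logic 53 (1991).
- [Bo] N. Bourbaki, *Algèbre commutative*, Chapter IX, §2.
- [CDLM] R. Cluckers, J. Derakhshan, E. Leenknegt, A. Macintyre, *Uniformly defining valuation rings in Henselian valued fields with finite or pseudo-finite residue fields*, Ann. Pure Appl. Logic 164 (2013).
- [CH] R. Cluckers, I. Halupczok, *Integration of functions of motivic exponential class, uniform in all non-archimedean local fields of characteristic zero*, arXiv:1510.08250.
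- [DM] J. Derakhshan, A. Macintyre, *Model theory of adeles I*, arXiv:1603.09698.
- [DM2] J. Derakhshan, A. Macintyre, *Decidability problems for adele rings and related restricted products*, arXiv:1910.14471.
- [FV] S. Feferman, R. Vaught, *The first order properties of products of algebraic systems*, Fund. Math. 47 (1959).
- [Ka1] K. Kartas, *Decidability via the tilting correspondence*, arXiv:2001.04424.
- [Ka2] K. Kartas, *An undecidability result for the asymptotic theory of $p$-adic fields*, arXiv:2105.03771.
- [Ku] F.-V. Kuhlmann, *Elimination of ramification I: the generalized stability theorem*, Trans. Amer. Math. Soc. 362 (2010).
- [Pa1] J. Pas, *Uniform $p$-adic cell decomposition and local zeta functions*, J. Reine Angew. Math. 399 (1989).
- [Pa2] J. Pas, *Cell decomposition and local zeta functions in a tower of unramified extensions of a $p$-adic field*, Proc. London Math. Soc. 60 (1990).
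- [PR] A. Prestel, P. Roquette, *Formally $p$-adic fields*, Lecture Notes in Math. 1050, Springer, 1984.
- [RDR] *AKE principles in roughly deeply ramified henselian valued fields*, preprint, arXiv:2609.15376 (2026).
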